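\documentclass[11pt,leqno]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{defin}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
}

\numberwithin{equation}{section}

\newcommand{\cvd}{\hfill$\square$\smallskip}
\newcommand{\proof}[1]{\noindent\textsc{Proof#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\underline{\psi}}
\newcommand{\up}{\overline{\psi}}

\title{Determination of a conductivity inclusion by two boundary measurements, one of them random}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a homogeneous conductor containing an inclusion whose shape, number of components and piecewise constant conductivity are unknown. We prove that, in every dimension, two measurements on an arbitrarily small part of the boundary determine a real-analytic inclusion among all real-analytic inclusions. The first voltage is any nonconstant function, the second is random, and uniqueness holds with probability one. No a priori bound and no finite-dimensional parametrisation is assumed.

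In the plane the same holds for all $C^{1,\alpha}$ inclusions, if the first voltage is unimodal. In dimension $N$, an explicit rule identifies any $C^{1,1}$ inclusion almost surely from $N$ random measurements.
\end{abstract}

\section{Introduction}\label{intro}

Electrical methods in nondestructive testing and in medical imaging look for an inhomogeneity inside a conductor by means of currents and voltages at its surface. In the basic model, the body occupies a bounded domain $\Omega\subset\R^N$, $N\geq 2$, and has conductivity
\begin{equation}\label{sigma}
\sigma=1+\sum_i(k_i-1)\chi_{D_i}.
\end{equation}
Here the $D_i$ are the components of an unknown open set $D$, compactly contained in $\Omega$ and such that $\Omega\setminus\overline D$ is connected, and the $k_i\neq 1$ are unknown positive constants. A voltage $f$, supported in an open portion $\Gamma$ of $\partial\Omega$, generates the potential $u$ solving
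\begin{equation}\label{dirichlet}
\left\{\begin{array}{ll}
\mathrm{div}(\sigma\nabla u)=0&\text{in }\Omega\\
u=f&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
One measurement consists in recording the current $\Lambda_\sigma f=\partial_\nu u|_\Gamma$.

If all measurements are available, the inclusion is uniquely determined \cite{Isa}, with logarithmic stability \cite{A-DC}. This rate cannot be improved \cite{DC-R03}, and the reason, as in the work of Mandache \cite{Man}, is that oscillating boundary data decay in the interior. Di Cristo and Rondi \cite{DC-R} estimated this decay in terms of the frequency of the datum, with a view to choosing well a finite number of measurements. Behind this lies a more basic question: do a few measurements determine the inclusion at all, and how should they be chosen? Both $\partial D$ and $\Lambda_\sigma f$ are described by one function of $N-1$ variables, so one hopes that one or two measurements are enough. The question goes back to Friedman and Isakov \cite{F-I}, and a version of it appears in Alessandrini's list of open problems \cite[Section~3]{Ale20}.

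Global uniqueness from one or two measurements is known for special shapes: convex polygons and polyhedra \cite{F-I,B-F-S}, polygons \cite{Seo}, balls \cite{K-S}, and certain shapes with points of high curvature \cite{L-T-Y}. For general shapes in the plane, Alessandrini, Isakov and Powell \cite{A-I-P} proved local uniqueness from one suitable measurement. Alessandrini and Isakov \cite{A-I} showed that nonuniqueness forces a part of the boundary to be analytic, and this leads to uniqueness for generic inclusions \cite{Ale99}. Arguments that rely on a singularity of $\partial D$ give no information on analytic inclusions.

Random voltages have recently been used for finite-dimensional classes of conductivities. Following \cite{A-P-S-S}, Alberti, Sanna and Santacesaria \cite{A-S-S} proved that one random measurement almost surely determines a $W^{2,\infty}$ conductivity in such a class, for $N\geq 3$. Harrach \cite{Har} proved the same for piecewise polynomial conductivities on polyhedral subdivisions. These results count parameters, and they do not apply to inclusions of arbitrary shape.

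Here we treat inclusions of arbitrary shape, without a priori bounds. Our random voltage is
$$g=\sum_{n\geq 1}n^{-\kappa}\omega_n\phi_n,$$
where $\kappa>1/2$ is fixed, the $\omega_n$ are independent standard Gaussian variables, and the $\phi_n$ are the Steklov eigenfunctions of $\Omega$, or their analogues supported in $\overline\Gamma$.

The main result, Theorem~\ref{mainthm}, holds in every dimension. Let $\sigma_0$ be any inclusion with real-analytic boundary and let $f$ be any nonconstant voltage. Then, with probability one, every real-analytic inclusion $\sigma$ satisfies
\begin{equation}\label{two}
\Lambda_\sigma f=\Lambda_{\sigma_0}f\quad\text{and}\quad\Lambda_\sigma g=\Lambda_{\sigma_0}g\quad\Longrightarrow\quad\sigma=\sigma_0.
\end{equation}
The exceptional set of voltages $g$ depends on $\sigma_0$ only through $\Lambda_{\sigma_0}f$. Hence the result has a deterministic form as well: after seeing the first current, one can choose a second voltage that is certain to determine the inclusion.

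In the plane analyticity is not needed. If $f$ is a unimodal $C^1$ function, then \eqref{two} holds in the class of all $C^{1,\alpha}$ inclusions, see Corollary~\ref{plane}.

For nonanalytic inclusions in dimension $N\geq 3$ we use $N$ random voltages. We say that some voltages illuminate an inclusion if the gradients of the corresponding potentials satisfy an explicit nondegeneracy condition on its boundary. We prove in Corollary~\ref{space} that any $C^{1,1}$ inclusion is almost surely illuminated, and is almost surely the only illuminated inclusion that fits the data. Whether a candidate is illuminated can be checked without knowing the true inclusion, so this is an identification rule which succeeds with probability one.

The results have three limitations. We do not claim that a pair of voltages fixed in advance works for all inclusions at once. In Corollary~\ref{space} we do not exclude that an inclusion which is not illuminated fits the data too. Finally, we give no stability estimate.

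The proof compares two quantities of the same order. The first is the metric entropy, at scale $\eps$, of a bounded family of analytic hypersurfaces, which is of order $|\log\eps|^N$. The second measures how much survives the interior decay. If $\sigma$ and $\tau$ have different supports, we find about $|\log\eps|^{N-1}$ independent voltages on which $\Lambda_\sigma-\Lambda_\tau$ is much larger than $\eps$. It follows that
\begin{equation}\label{smallballintro}
\mathbb P\big(\|(\Lambda_\sigma-\Lambda_\tau)g\|\leq\eps\big)\leq\exp\big(-c|\log\eps|^N\big).
\end{equation}
A union bound would give uniqueness if the constant in the entropy were smaller than $c$, which there is no reason to expect. The role of the first measurement is to make that constant arbitrarily small. The gap between two nearby inclusions with the same first current satisfies an equation which is elliptic wherever $\partial_\nu u\neq 0$. The gap can therefore oscillate freely only near a subset of $\partial D$ of measure zero, and the compatible inclusions have local entropy at most $\eta|\log\eps|^N$ for any $\eta>0$. In particular we do not need local uniqueness, which to our knowledge is not available for $N\geq 3$.

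Several ingredients are borrowed. Entropy was compared with interior decay in \cite{Man,DC-R03}, in order to prove instability. The combination of a covering with a small ball estimate is that of prevalent embedding theorems \cite{H-K}, and it is the counterpart of the parameter count in \cite{A-S-S,Har}. The link between the linearised inclusion problem and an oblique derivative problem appears in \cite{B-F-I}, and our Proposition~\ref{elliptic} plays the part that local uniqueness \cite{A-I-P} could play in the plane. We prove it by Simon's scaling method \cite{Sim}, and we pass from it to a covering as in the theory of attractors \cite{Lad}. Estimate \eqref{smallballintro} is a quantitative form of the method of localised potentials \cite{Geb}. It uses Runge approximation with polynomial cost, due to R\"uland and Salo \cite{R-S}, and the decay estimate of \cite{DC-R}.

Section~\ref{prelsec} contains the definitions, the facts we need on the direct problem, and the approximation results. In Section~\ref{compsec} we study the inclusions compatible with given measurements and prove the entropy bound, Theorem~\ref{entropy}. The uniqueness results are stated and proved in Section~\ref{uniqsec}.

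\section{Preliminaries}\label{prelsec}

We fix a bounded domain $\Omega\subset\R^N$, $N\geq 2$, of class $C^{1,1}$ and with connected boundary, and a nonempty open subset $\Gamma$ of $\partial\Omega$. We write $x=(y,t)\in\R^{N-1}\times\R$. Balls in $\R^N$ and $\R^{N-1}$ are denoted by $B_r(x)$ and $B'_r(y)$, and the centre is omitted when it is the origin. We write $[\,\cdot\,]_{\beta,V}$ for the H\"older seminorm of exponent $\beta$ on $V$, and $d_H$ for the Hausdorff distance. The positive constants $C$ and $c$ may change from line to line.

\subsection{Inclusions and their local description}

\begin{defin}
An \emph{inclusion} is a function $\sigma$ of the form \eqref{sigma}, where $k_i\in(0,\infty)\setminus\{1\}$ and the $D_i$ are the components of a nonempty open set $D$ such that $\overline D\subset\Omega$, $\Omega\setminus\overline D$ is connected, and $D$ is of class $C^{1,\alpha}$ for some $\alpha>0$. We call $D$ the \emph{support} of $\sigma$. The inclusion is \emph{analytic}, or of class $C^{1,1}$, if $\partial D$ is.
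\end{defin}

The components $D_i$ are finitely many and have disjoint closures. Each $\partial D_i$ is connected, because the complement of $\overline D$ is. The following classes serve only to split the set of inclusions into countably many pieces.

\begin{defin}
Let $p\geq 2$ be an integer. An inclusion belongs to $\mathcal D_p$ if $1/p\leq\sigma\leq p$, $\mathrm{dist}(D,\partial\Omega)\geq 1/p$, and every point of $\partial D$ is the origin of Cartesian coordinates in which
$$D\cap B_{1/p}=\{t<\psi(y)\}\cap B_{1/p},\qquad\|\psi\|_{C^{1,1/p}(B'_{1/p})}\leq p.$$
It belongs to $\mathcal A_p$ if, in addition, $|\partial^\gamma\psi|\leq p^{|\gamma|+1}\gamma!$ in $B'_{1/p}$ for every multi-index $\gamma$.
\end{defin}

These classes increase with $p$. Every inclusion lies in some $\mathcal D_p$ and every analytic inclusion in some $\mathcal A_p$. They are separable metric spaces with the distance $d_H(\partial D,\partial D')+\|\sigma-\sigma'\|_{L^1(\Omega)}$.

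Fix $\sigma_*\in\mathcal D_p$, with support $D_*$. Given $x_*\in\partial D_*$, we take coordinates with origin $x_*$ and $t$-axis along the outer normal, and we put $Q_s=B'_s\times(-s,s)$. By the Arzel\`a--Ascoli theorem there is a small $s_0>0$, independent of $x_*$, such that for $\sigma\in\mathcal D_p$ close to $\sigma_*$
$$D\cap Q_{4s_0}=\{t<\psi(y)\}\cap Q_{4s_0},\qquad|\nabla\psi|\leq 1/2,$$
and $\psi\to\psi_*$ in $C^1$ as $\sigma\to\sigma_*$. We call $Q_s$, $0<s\leq s_0$, a \emph{chart} at $x_*$. The components of $D$ correspond one-to-one to those of $D_*$, and the constants $k_i$ converge. For $\sigma$, $\sigma'\in\mathcal D_p$ close to $\sigma_*$ we set
$$d(\sigma,\sigma')=\max\Big\{d_H(\partial D,\partial D'),\ \max_i|k_i-k_i'|\Big\}$$
and, in any chart, $\rho=\psi-\psi'$. Then
\begin{equation}\label{rhobound}
\|\sigma-\sigma'\|_{L^1(\Omega)}\leq Cd(\sigma,\sigma')\qquad\text{and}\qquad|\rho|\leq 2d(\sigma,\sigma')\ \text{ in }B'_{3s_0}.
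\end{equation}

\begin{oss}\label{geom}
Suppose that $\partial D_*$ is covered by finitely many cylinders $V\times(-s,s)$, with $V\subset B'_s$ open, taken in various charts. If $\sigma$ and $\sigma'$ are close enough to $\sigma_*$, these cylinders also cover $\partial D\cup\partial D'$. Hence $d_H(\partial D,\partial D')$ is at most the largest of the numbers $\sup_V|\rho|$.

Moreover, $\Omega\setminus(\overline D\cup\overline{D'})$ is connected for $\sigma$, $\sigma'$ close to $\sigma_*$. Indeed, its points near $\partial D_*$ can be moved, along the $t$-direction of a chart, to a fixed distance from $D_*$. Points at least that far from $D_*$ can be joined within a fixed subset of $\Omega$ whose closure does not meet $\overline{D_*}$.
\end{oss}

\subsection{The direct problem}

We call $u^\sigma_f$ the solution to \eqref{dirichlet}, so that $u^1_f$ is the harmonic extension of $f$. Let $X$ be the closure in $H^{1/2}(\partial\Omega)$ of the Lipschitz functions with compact support in $\Gamma$, with the norm
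$$\|f\|^2=\int_{\partial\Omega}f^2+\int_\Omega|\nabla u^1_f|^2.$$
The norm of the dual space $X^*$ is denoted by $\|\cdot\|_*$. We define $\Lambda_\sigma:X\to X^*$ by $\langle\Lambda_\sigma f,g\rangle=\int_\Omega\sigma\nabla u^\sigma_f\cdot\nabla u^\sigma_g$.

We write $u^-$ and $u^+$ for the restrictions of a solution to $D$ and to the complement of $\overline D$. On $\partial D_i$ they satisfy $u^+=u^-$ and $\partial_\nu u^+=k_i\partial_\nu u^-$. We use two known regularity results. If $D$ is of class $C^{1,\alpha}$, $0<\alpha<1$, and $u$ is a solution in a ball, then the $C^{0,\alpha}$ norms of $\nabla u^\pm$, up to $\partial D$, in a smaller ball are bounded by $C\|\nabla u\|_{L^2}$. The constant depends only on the balls, on the bounds for $\sigma$ and on the $C^{1,\alpha}$ character of $D$, see \cite{X-B}. If $\partial D$ is analytic, then $u^\pm$ are analytic up to $\partial D$. This follows from the analytic regularity of elliptic boundary value problems \cite[Chapter~6]{Mor}, after flattening $\partial D$ and reflecting $u^+$.

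Unique continuation holds in every connected open set. In fact, solutions are harmonic off $\partial D$, and a solution that vanishes on one side of a piece of $\partial D$ has zero Cauchy data from the other side.

For conductivities $\sigma$, $\tau$ with values in $[1/p,p]$ we have the standard relations
\begin{gather}
\label{energy}
\|\nabla(u^\sigma_f-u^\tau_f)\|_{L^2(\Omega)}\leq p\|(\sigma-\tau)\nabla u^\tau_f\|_{L^2(\Omega)},\\
\label{monot}
\int_\Omega\frac{\tau}{\sigma}(\sigma-\tau)|\nabla u^\tau_f|^2\leq\langle(\Lambda_\sigma-\Lambda_\tau)f,f\rangle\leq\int_\Omega(\sigma-\tau)|\nabla u^\tau_f|^2,
\end{gather}
compare \cite{K-S-S}. The upper bound in \eqref{monot} is the Dirichlet principle. The lower bound follows by expanding $\int_\Omega\sigma|\nabla u^\sigma_f-(\tau/\sigma)\nabla u^\tau_f|^2\geq 0$. We also have $\langle(\Lambda_\sigma-\Lambda_\tau)f,g\rangle=\int_\Omega(\sigma-\tau)\nabla u^\sigma_f\cdot\nabla u^\tau_g$. Together with the gradient bounds and \eqref{rhobound}, this gives, for $\sigma$, $\sigma'\in\mathcal D_p$ close to $\sigma_*$,
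\begin{equation}\label{lipschitz}
\|(\Lambda_\sigma-\Lambda_{\sigma'})f\|_*\leq Cd(\sigma,\sigma')\|f\|.
\end{equation}

\begin{lem}\label{nonzero}
Let $f\in X$ be nonconstant, let $\sigma$ be an inclusion and let $u=u^\sigma_f$. Then $\partial_\nu u^-$ does not vanish identically on any $\partial D_i$. If an inclusion $\sigma'$ has the same support as $\sigma$ and $\Lambda_{\sigma'}f=\Lambda_\sigma f$, then $\sigma'=\sigma$.
\end{lem}

\proof{.} If $\partial_\nu u^-=0$ on $\partial D_i$, then $u$ is constant in $D_i$, hence in $\Omega$, which is excluded. In the second statement the two potentials agree in $\Omega\setminus\overline D$ by unique continuation, and then in $D$, where both are harmonic. Thus $(k_i-k_i')\partial_\nu u^-=0$ on $\partial D_i$, and $k_i=k_i'$.\cvd

\subsection{Frequencies and random voltages}

As in \cite{DC-R}, the \emph{frequency} of $f\neq 0$ is $\int_\Omega|\nabla u^1_f|^2/\int_{\partial\Omega}f^2$. We need the following case of \cite[Theorem~4.1]{DC-R}.

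\begin{teo}\label{DCR}
For every compact $K\subset\Omega$ there is a constant $C$ such that, if $f\in H^{1/2}(\partial\Omega)$ has frequency $\Phi>0$, then $\int_K|\nabla u^1_f|^2\leq C\Phi^{-1}\int_\Omega|\nabla u^1_f|^2$.
\end{teo}

Since $X$ embeds compactly in $L^2(\partial\Omega)$, it has an orthonormal basis $\{\phi_n\}_{n\geq 1}$ which is orthogonal in $L^2(\partial\Omega)$, with frequencies $\mu_1\leq\mu_2\leq\ldots$. For $\Gamma=\partial\Omega$ these are the Steklov eigenfunctions and eigenvalues. In general, the min-max principle and the Weyl bound for Steklov eigenvalues give $\mu_{M+1}\geq cM^{1/(N-1)}$. Let $P_M$ be the orthogonal projection onto the span of $\phi_1,\ldots,\phi_M$. The function $f-P_Mf$ is zero or has frequency at least $\mu_{M+1}$, so Theorem~\ref{DCR} yields
\begin{equation}\label{tail}
\|\nabla u^1_{f-P_Mf}\|_{L^2(K)}\leq CM^{-1/(2N-2)}\|f\|\quad\text{for any }f\in X.
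\end{equation}

\begin{defin}
Fix $\kappa>1/2$. For a real sequence $\mathbf b=(b_n)$ we put $S\mathbf b=\sum_nn^{-\kappa}b_n\phi_n$. A \emph{random voltage} is $g=S\omega$, where $\omega=(\omega_n)$ is a sequence of independent standard Gaussian variables. The series converges in $X$ almost surely. ``Almost every voltage'' always refers to the law of $g$.
\end{defin}

We denote the $\ell^2$ norm by $|\mathbf b|$, so that $\|S\mathbf b\|\leq|\mathbf b|$.

\subsection{Runge approximation}

Let $\sigma$ be an inclusion or the constant $1$, let $K\subset\Omega$ be compact and let $h\in L^2(K,\R^N)$. Let $z\in H^1_0(\Omega)$ satisfy $\int_\Omega\sigma\nabla z\cdot\nabla\varphi=\int_Kh\cdot\nabla\varphi$ for all $\varphi\in H^1_0(\Omega)$. The field $h\chi_K-\sigma\nabla z$ is divergence free and $\int_\Omega\sigma\nabla z\cdot\nabla u^\sigma_f=0$, therefore
\begin{equation}\label{dual1}
\int_Kh\cdot\nabla u^\sigma_f=-\langle\partial_\nu z,f\rangle\quad\text{for any }f\in X.
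\end{equation}
Let $v$ solve $\mathrm{div}(\sigma\nabla v)=0$ in an open set $W$ with $K\subset W\subset\Omega$, and let $\chi\in C^\infty_0(W)$ be equal to $1$ near $K$. Testing the equation for $z$ with $\chi v$ and the one for $v$ with $\chi z$, we find
\begin{equation}\label{dual2}
\int_Kh\cdot\nabla v=\int_\Omega\sigma(v\nabla z-z\nabla v)\cdot\nabla\chi.
\end{equation}

The first half of the next proof is the duality argument of \cite{R-S}.

\begin{prop}\label{runge}
Let $K\subset W\subset\Omega$, with $K$ compact, $W$ open and $\Omega\setminus K$ connected. There are constants $C$ and $\lambda$ with the following property. For every harmonic $v\in H^1(W)$ and every $\delta\in(0,1)$ there is a finitely supported sequence $\mathbf b$ such that
$$\|\nabla(u^1_{S\mathbf b}-v)\|_{L^2(K)}\leq\delta\|v\|_{H^1(W)},\qquad|\mathbf b|\leq C\delta^{-\lambda}\|v\|_{H^1(W)}.$$
\end{prop}

\proof{.} We may assume $\|v\|_{H^1(W)}=1$. Let $R:X\to L^2(K,\R^N)$ be given by $Rf=\nabla u^1_f|_K$, and let $h$ and $z$ be as above with $\sigma=1$. The function $z$ is harmonic in the connected set $\Omega\setminus K$ and vanishes on $\partial\Omega$. Moreover $\|z\|_{H^1(\Omega)}\leq C\|h\|$, and $\|\partial_\nu z\|_*=\|R^*h\|$ by \eqref{dual1}. The Cauchy problem is H\"older stable in the interior \cite[Theorem~1.7]{A-R-R-V}: on a given compact subset of $\Omega\setminus K$ we have
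$$|z|+|\nabla z|\leq C\|\partial_\nu z\|_*^\theta\|z\|_{H^1(\Omega)}^{1-\theta}$$
for some $\theta\in(0,1)$. We apply this on the support of $\nabla\chi$. By \eqref{dual2} and Young's inequality,
$$\int_Kh\cdot\nabla v\leq\frac{\delta}{2}\|h\|+C\delta^{-1/\theta}\|R^*h\|\quad\text{for any }h.$$
The right-hand side is the support function of the weakly compact convex set $\{Rf+h':\ \|f\|\leq C\delta^{-1/\theta},\ \|h'\|\leq\delta/2\}$. By the Hahn--Banach theorem $\nabla v|_K$ belongs to this set. So there is $f\in X$ with $\|f\|\leq C\delta^{-1/\theta}$ and $\|Rf-\nabla v\|_{L^2(K)}\leq\delta/2$.

By \eqref{tail}, we have $\|R(f-P_Mf)\|\leq\delta/2$ for some $M\leq C\delta^{-(2N-2)(1+1/\theta)}$. Finally $P_Mf=S\mathbf b$ with $|\mathbf b|\leq M^\kappa\|f\|$.\cvd

\begin{lem}\label{onto}
Let $\sigma$ be an inclusion and $x_0\in\partial D$. The map $f\mapsto\nabla(u^\sigma_f)^-(x_0)$ sends $X$ onto $\R^N$.
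\end{lem}

\proof{.} We work in a chart at $x_0$ and call $k$ the conductivity of $D$ there. Given $(b,a)\in\R^{N-1}\times\R$, let $\ell=b\cdot y+at$ for $t<0$ and $\ell=b\cdot y+kat$ for $t\geq 0$. This is a solution for the flat interface. Let $v_r$ solve $\mathrm{div}(\sigma\nabla v_r)=0$ in $B_r$, with $v_r=\ell$ on $\partial B_r$. As $r\to 0$, the functions $v_r(r\,\cdot)/r$ converge to $\ell$ in $H^1(B_1)$, by the energy estimate as in \eqref{energy}. Their one-sided gradients are uniformly H\"older continuous in $B_{1/2}$, so $\nabla v_r^-(0)\to(b,a)$.

Now fix $r$ and let $K=\overline{B_{r/2}}$. If $h$ is orthogonal to all the fields $\nabla u^\sigma_f|_K$, then $z=0$ in $\Omega\setminus K$, by \eqref{dual1} and unique continuation. By \eqref{dual2}, $h$ is then orthogonal to $\nabla v_r$. Thus $\nabla v_r$ is a limit in $L^2(K)$ of fields $\nabla u^\sigma_f$, and by the regularity estimate the one-sided gradients converge at the origin. The range of our linear map is therefore dense in $\R^N$, hence equal to it.\cvd

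\section{The inclusions compatible with given measurements}\label{compsec}

In this section we fix $F=(f_1,\ldots,f_m)\in X^m$, with $f_1$ nonconstant. We call two inclusions $\sigma$ and $\sigma'$ \emph{compatible} if $\Lambda_\sigma f_j=\Lambda_{\sigma'}f_j$ for $j=1,\ldots,m$.

\begin{defin}\label{illum}
Let $\sigma$ be an inclusion and $u_j=u^\sigma_{f_j}$. A point $x\in\partial D$ is \emph{illuminated} by $F$ if for every vector $\xi\neq 0$ tangent to $\partial D$ at $x$ there is $j$ such that
$$\big(\nabla u_j^-(x)\cdot\nu(x),\ \nabla u_j^-(x)\cdot\xi\big)\neq(0,0).$$
The inclusion is illuminated by $F$ if all the points of $\partial D$ are.
\end{defin}

The illuminated points form an open subset of $\partial D$, which contains every point where $\partial_\nu u_1^-\neq 0$. If $N=2$, it contains every point where $\nabla u_1^-\neq 0$.

Given $p$, we fix $\beta\in(0,1/p]$ so small that the cone $\{t<|y|\}$ carries a harmonic function comparable with $|x|^\beta$. One may take $|x|^\beta\vartheta(x/|x|)$, where $\Delta_{S^{N-1}}\vartheta+\beta(\beta+N-2)\vartheta=0$ in the corresponding spherical cap and $\vartheta=1$ on its boundary. We have $\vartheta\geq 1$ as soon as $\beta(\beta+N-2)$ is below the first Dirichlet eigenvalue of the cap.

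The next result says that, near an illuminated point, the gap between two compatible inclusions cannot oscillate at small scales.

\begin{prop}\label{elliptic}
Let $\sigma_*\in\mathcal D_p$ and let $x_*\in\partial D_*$ be illuminated by $F$. There are a chart $Q_s$ at $x_*$, a neighbourhood of $\sigma_*$ in $\mathcal D_p$ and a constant $C$ such that
$$[\rho]_{\beta,B'_s}\leq Cd(\sigma,\sigma')$$
for any two compatible inclusions $\sigma$, $\sigma'$ in that neighbourhood.
\end{prop}

\proof{.} We derive two relations on the gap, blow them up, and conclude with a Liouville argument. In the first two steps $f$ stands for any one of the $f_j$. We call $k$, $k'$ and $k_*$ the conductivities of $D$, $D'$ and $D_*$ near $x_*$, and we write $\nabla(u^{\sigma_*}_f)^-(x_*)=(b,a)$.

\smallskip

\noindent\emph{First step}. Let $\sigma$, $\sigma'$ be compatible and close to $\sigma_*$. Put $d=d(\sigma,\sigma')$, $u=u^\sigma_f$, $u'=u^{\sigma'}_f$ and
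$$w=u-u',\qquad J=\sigma\nabla u-\sigma'\nabla u'.$$
By Remark~\ref{geom} and unique continuation, $w$ and $J$ vanish in $\Omega\setminus(\overline D\cup\overline{D'})$. Since $w$ is uniformly Lipschitz near $\overline D\cup\overline{D'}$, \eqref{rhobound} gives $|w|\leq Cd$ on $\partial(D\cap D')$. As $w$ is harmonic in $D\cap D'$,
\begin{equation}\label{supw}
|w|\leq Cd\quad\text{in }D\cap D'.
\end{equation}

In the coordinates at $x_*$ let $\lo=\min(\psi,\psi')$ and $\up=\max(\psi,\psi')$, and define
$$P(y)=w(y,\lo(y))=-\int_{\lo(y)}^{\up(y)}\partial_tw\,dt,\qquad q(y)=\int_{\lo(y)}^{\up(y)}(\sigma\nabla_yu-\sigma'\nabla_yu')\,dt.$$
Let $\Psi$ be a Lipschitz function with compact support in $Q_{4s_0}$ which does not depend on $t$ in the layer $\lo\leq t\leq\up$. Since $J$ is divergence free and vanishes above the layer,
\begin{equation}\label{weak}
\int_{\{t<\lo\}}\big(k\nabla w+(k-k')\nabla u'\big)\cdot\nabla\Psi\,dx+\int q(y)\cdot\nabla_y\big[\Psi(y,\lo(y))\big]\,dy=0.
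\end{equation}

We extend $\nabla u^\pm$ and $\nabla u'^{\pm}$ to fields on $Q_{3s_0}$ that are uniformly bounded in $C^{0,\beta}$. For a function $\varphi$ on $Q_{3s_0}$, let $\{\varphi\}(y)=\int_0^1\varphi(y,\theta\psi(y)+(1-\theta)\psi'(y))\,d\theta$. The layer belongs to $D\setminus D'$ where $\rho>0$ and to $D'\setminus D$ where $\rho<0$. Hence
\begin{align*}
P&=\max(\rho,0)\{\partial_tu'^{+}-\partial_tu^-\}+\min(\rho,0)\{\partial_tu^+-\partial_tu'^{-}\},\\
q&=\max(\rho,0)\{k\nabla_yu^--\nabla_yu'^{+}\}+\min(\rho,0)\{k'\nabla_yu'^{-}-\nabla_yu^+\}.
\end{align*}
The four averages are bounded in $C^{0,\beta}$. Let $\sigma,\sigma'\to\sigma_*$ and $y\to 0$. By \eqref{energy}, the H\"older bounds and the transmission conditions, the first two averages tend to $(k_*-1)a$ and the last two to $(k_*-1)b$. Therefore, for any ball $V\subset B'_{2s}$,
\begin{equation}\label{freeze}
[P-(k_*-1)a\rho]_{\beta,V}+[q-(k_*-1)b\rho]_{\beta,V}\leq o(1)[\rho]_{\beta,V}+Cd,
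\end{equation}
where $o(1)$ tends to zero as $\sigma,\sigma'\to\sigma_*$ and $s\to 0$.

\smallskip

\noindent\emph{Second step}. Suppose that the proposition is false. Then there are $s_n\to 0$ and compatible pairs $\sigma_n,\sigma_n'\to\sigma_*$ such that $s_n^\beta[\rho_n]_{\beta,B'_{s_n}}>nd_n$. It follows that
$$M_n=\sup_{y\neq y'\in B'_{2s_n}}\big(2s_n-\max(|y|,|y'|)\big)^\beta\,\frac{|\rho_n(y)-\rho_n(y')|}{|y-y'|^\beta}>nd_n.$$
Choose $y_n$, $y_n'$ at which this expression is at least $M_n/2$, and set
$$r_n=|y_n-y_n'|,\qquad\delta_n=2s_n-\max(|y_n|,|y_n'|),\qquad H_n=M_n\delta_n^{-\beta}.$$
With $V_n=B'_{\delta_n/2}(y_n)$ we have
\begin{equation}\label{scales}
[\rho_n]_{\beta,V_n}\leq 2H_n,\qquad|\rho_n(y_n)-\rho_n(y_n')|\geq H_nr_n^\beta/2,\qquad d_n\leq H_n\delta_n^\beta/n.
\end{equation}
Since $|\rho_n|\leq 2d_n$, the last two inequalities show that $r_n/\delta_n\to 0$. By \eqref{freeze}, $[P_n]_{\beta,V_n}\leq CH_n$.

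Let $x_0=(y,\lo_n(y))$ with $|y-y_n|\leq\delta_n/4$. The set $\{t<\lo_n\}\cap B_{\delta_n/4}(x_0)$ lies in the translate by $x_0$ of the cone used to define $\beta$. On the boundary of this set we have
\begin{equation}\label{holderw}
|w_n(x)-w_n(x_0)|\leq CH_n|x-x_0|^\beta.
\end{equation}
On the graph this is the bound for $P_n$, and on the sphere it follows from \eqref{supw} and \eqref{scales}. By comparison with the harmonic function of the cone, \eqref{holderw} holds in the whole set. The interior gradient estimate then gives
\begin{equation}\label{gradw}
|\nabla w_n(y,t)|\leq CH_n(\lo_n(y)-t)^{\beta-1}\quad\text{if }0<\lo_n(y)-t<\delta_n/8.
\end{equation}

We rescale, setting for $Y\in\R^{N-1}$ and $T\leq 0$
\begin{align*}
\tilde\rho_n(Y)&=\frac{\rho_n(y_n+r_nY)-\rho_n(y_n)}{H_nr_n^\beta},\\
\tilde w_n(Y,T)&=\frac{w_n\big(y_n+r_nY,\ \lo_n(y_n+r_nY)+r_nT\big)-P_n(y_n)}{H_nr_n^\beta}.
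\end{align*}
By \eqref{scales}--\eqref{gradw}, along a subsequence these functions converge locally uniformly to functions $\rho_\infty$ on $\R^{N-1}$ and $w_\infty$ on $\{T\leq 0\}$. The limit $\rho_\infty$ is not constant and $|\rho_\infty(Y)|\leq 2|Y|^\beta$. We have $|w_\infty|\leq C|(Y,T)|^\beta$. On bounded sets $|\nabla\tilde w_n|\leq C|T|^{\beta-1}$ for large $n$, so $\nabla\tilde w_n\to\nabla w_\infty$ weakly in $L^1$ on bounded sets, and $|\nabla w_\infty|\leq C|T|^{\beta-1}$. From \eqref{freeze} and \eqref{scales},
\begin{equation}\label{limit1}
w_\infty(Y,0)=(k_*-1)a\rho_\infty(Y).
\end{equation}

Given $\varphi\in C^\infty_0(\R^N)$, we use in \eqref{weak} the function
$$\Psi(y,t)=\varphi\left(\frac{y-y_n}{r_n},\ \frac{\min(t-\lo_n(y),0)}{r_n}\right),$$
cut off above the layer, and we divide by $H_nr_n^{\beta+N-2}$. The term containing $k_n-k_n'$ is at most $Cd_nr_n^{1-\beta}/H_n$, which tends to zero. In the last integral we may replace $q_n$ with $q_n-q_n(y_n)$ and apply \eqref{freeze}. Since $\nabla\lo_n\to 0$ uniformly in $B'_{2s_n}$, we obtain in the limit
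\begin{equation}\label{limit2}
k_*\int_{\{T<0\}}\nabla w_\infty\cdot\nabla\varphi+(k_*-1)\int_{\R^{N-1}}\rho_\infty\,b\cdot\nabla_Y\varphi(Y,0)\,dY=0.
\end{equation}

\smallskip

\noindent\emph{Third step}. Relations \eqref{limit1} and \eqref{limit2} hold for every $f_j$, with the corresponding $(b_j,a_j)$ and with the same $\rho_\infty$. For a complex-valued $\zeta\in C^\infty_0(\R^{N-1}\setminus\{0\})$, let
$$\varphi(Y,T)=\int\zeta(\xi)e^{iY\cdot\xi+|\xi|T}\,d\xi.$$
This function is harmonic and decays rapidly in $\{T\leq 0\}$ with all its derivatives. By the bounds on $w_\infty$ and $\rho_\infty$, it is admissible in \eqref{limit2}. We integrate by parts, use \eqref{limit1} and divide by $k_*-1$. The result is
$$\int\rho_\infty(Y)\left(\int m_j(\xi)\zeta(\xi)e^{iY\cdot\xi}\,d\xi\right)dY=0,\qquad m_j(\xi)=k_*a_j|\xi|+i\,b_j\cdot\xi.$$
Because $x_*$ is illuminated, the $m_j$ have no common zero in $\R^{N-1}\setminus\{0\}$. We replace $\zeta$ with $\zeta\overline{m_j}/\sum_l|m_l|^2$ and sum over $j$. This shows that the Fourier transform of $\rho_\infty$ is supported at the origin. Thus $\rho_\infty$ is a polynomial, and it is constant since its growth is sublinear. This is a contradiction.\cvd

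Near the points that are not illuminated we only have the following inequality of Bernstein type.

\begin{lem}\label{bernstein}
Let $\sigma_*\in\mathcal A_p$. There is a constant $C_0$ such that, if $\sigma$, $\sigma'\in\mathcal A_p$ are close to $\sigma_*$ and $d(\sigma,\sigma')\leq\delta\leq 1/2$, then in any chart $|\nabla\rho|\leq C_0\delta|\log\delta|$ in $B'_{s_0}$.
\end{lem}

\proof{.} Let $y\in B'_{s_0}$ and let $\xi$ be a unit vector. By the definition of $\mathcal A_p$ and the analytic implicit function theorem, $z\mapsto\rho(y+z\xi)$ extends to a holomorphic function bounded by $C$ in a disc $|z|<r_0\leq s_0$, with uniform $C$ and $r_0$. On the real diameter it is bounded by $2\delta$. The two constants theorem in each half disc gives $|\rho(y+z\xi)|\leq C\delta^{1-C|z|}$. This is at most $C\delta$ for $|z|\leq c/|\log\delta|$, and Cauchy's estimate on this smaller disc proves the lemma.\cvd

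We can now count the compatible inclusions.

\begin{teo}\label{entropy}
Assume that either $\mathcal C=\mathcal A_p$ and $\sigma_*\in\mathcal C$, or $\mathcal C=\mathcal D_p$ and $\sigma_*\in\mathcal C$ is illuminated by $F$. For every $\eta>0$ there is a neighbourhood $\mathcal U$ of $\sigma_*$ in $\mathcal C$ with the following property. For all small $\eps>0$, the elements of $\mathcal U$ compatible with $\sigma_*$ can be divided into at most $\exp(\eta|\log\eps|^N)$ sets of diameter at most $\eps$ with respect to $d$.
\end{teo}

\proof{.} Let $Z$ be the compact set of points of $\partial D_*$ that are not illuminated. In the second case $Z$ is empty. In the first case it is contained in the zero set of $\partial_\nu(u^{\sigma_*}_{f_1})^-$. This function is analytic on $\partial D_*$ and, by Lemma~\ref{nonzero}, does not vanish identically on any component. Hence $Z$ has surface measure zero.

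We fix finitely many charts $Q^l$ of size $s_0$ covering $\partial D_*$, and we call $Z_l\subset\R^{N-1}$ the projection of $Z\cap\overline{Q^l}$. Let $\eta'>0$. Since the $Z_l$ are compact null sets, there is $r>0$ such that their $2r$-neighbourhoods have total measure at most $\eta'$. Let $V_l$ be the set of points of $B'_{s_0}$ at distance less than $r$ from $Z_l$. The cylinders over the $V_l$ cover $Z$. The rest of $\partial D_*$ is a compact set of illuminated points, and we cover it with finitely many of the charts given by Proposition~\ref{elliptic}.

We take $\mathcal U$ so small that Proposition~\ref{elliptic} applies in each of these last charts, that Remark~\ref{geom} applies to the whole covering and, in the first case, that Lemma~\ref{bernstein} applies. We also take the diameter of $\mathcal U$ to be at most a small number $\delta_0$, depending on $r$. Let $\mathcal U_*$ be the set of elements of $\mathcal U$ compatible with $\sigma_*$.

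For $0<\delta\leq\delta_0$ we select sample points as follows. In each chart given by Proposition~\ref{elliptic} we take a finite net of $B'_s$, independent of $\delta$, whose mesh $h_0$ satisfies $Ch_0^\beta\leq 1/4$. In each nonempty $V_l$ we take a maximal $h$-separated set, where $h=(4C_0|\log\delta|)^{-1}$. We have $h\leq r$ if $\delta_0$ is small. The balls of radius $h/2$ centred at the points chosen in $V_l$ are then disjoint and lie in the $2r$-neighbourhood of $Z_l$.

Let $\pi(\sigma)\in\R^{n(\delta)}$ be the list of the constants $k_i$ and of the values of the graph functions $\psi$ at all the sample points. Comparing volumes,
\begin{equation}\label{count}
n(\delta)\leq C_1\eta'|\log\delta|^{N-1}+C_2,
\end{equation}
where $C_1$ depends only on $C_0$ and $N$, and $C_2$ depends on $\eta'$ but not on $\delta$.

Let $\sigma$, $\sigma'\in\mathcal U_*$ with $d(\sigma,\sigma')\leq\delta$. By Proposition~\ref{elliptic} and Lemma~\ref{bernstein}, on the base of every cylinder of the covering each value of $\rho$ is within $\delta/4$ of its value at some sample point. By \eqref{rhobound} and Remark~\ref{geom},
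$$|\pi(\sigma)-\pi(\sigma')|_\infty\leq 2\delta,\qquad d(\sigma,\sigma')\leq|\pi(\sigma)-\pi(\sigma')|_\infty+\delta/4.$$
So $\pi$ maps a subset of $\mathcal U_*$ of diameter at most $\delta$ into a cube of side $2\delta$. We cut this cube into $8^{n(\delta)}$ cubes of side $\delta/4$. This divides the subset into at most $8^{n(\delta)}$ parts of diameter at most $\delta/2$.

We start from $\delta=\delta_0$ and repeat the division until the diameters are at most $\eps$. This takes at most $2|\log\eps|$ steps, each with $\delta>\eps$. By \eqref{count}, the logarithm of the final number of parts is at most
$$2\log 8\,\big(C_1\eta'|\log\eps|^N+C_2|\log\eps|\big).$$
If $\eta'$ is chosen so that $4C_1\eta'\log 8\leq\eta$, this is at most $\eta|\log\eps|^N$ for small $\eps$.\cvd

\section{The uniqueness results}\label{uniqsec}

We keep the assumptions on $\Omega$ and $\Gamma$ made in Section~\ref{prelsec}. In the following statements there is no a priori bound on the size of the inclusions, on their curvature, on the number of their components or on their conductivities.

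\begin{teo}\label{mainthm}
Let $N\geq 2$, let $f\in X$ be nonconstant and let $j_0\in X^*$. For almost every voltage $g$, the map $\sigma\mapsto\Lambda_\sigma g$ is injective on the set of all analytic inclusions $\sigma$ such that $\Lambda_\sigma f=j_0$.
\end{teo}

Taking $j_0=\Lambda_{\sigma_0}f$ we obtain \eqref{two}. For less regular inclusions, illumination replaces analyticity.

\begin{teo}\label{mainthmbis}
Let $N\geq 2$, let $F=(f_1,\ldots,f_m)\in X^m$ with $f_1$ nonconstant, and let $j_1,\ldots,j_m\in X^*$. For almost every voltage $g$, the map $\sigma\mapsto\Lambda_\sigma g$ is injective on the set of all inclusions $\sigma$ that are illuminated by $F$ and satisfy $\Lambda_\sigma f_l=j_l$ for $l=1,\ldots,m$.
\end{teo}

When $N=2$, we call a nonconstant continuous function on the closed curve $\partial\Omega$ \emph{unimodal} if $\partial\Omega$ splits into two arcs, on one of which the function is nondecreasing and on the other nonincreasing. A single bump supported in $\Gamma$ is an example.

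\begin{cor}\label{plane}
Let $N=2$, let $f\in C^1(\partial\Omega)$ be unimodal and supported in $\Gamma$, and let $j_0\in X^*$. For almost every voltage $g$, the map $\sigma\mapsto\Lambda_\sigma g$ is injective on the set of all inclusions $\sigma$ such that $\Lambda_\sigma f=j_0$.
\end{cor}

\begin{cor}\label{space}
Let $N\geq 2$ and let $\sigma_0$ be an inclusion of class $C^{1,1}$. For almost every choice of $N-1$ independent random voltages $F=(f_1,\ldots,f_{N-1})$, the inclusion $\sigma_0$ is illuminated by $F$ and, for almost every $f_N$, it is the only inclusion $\sigma$ illuminated by $F$ such that $\Lambda_\sigma f_l=\Lambda_{\sigma_0}f_l$ for $l=1,\ldots,N$.
\end{cor}

\begin{oss}
The second measurement cannot be omitted in Theorem~\ref{mainthm} or in Corollary~\ref{plane}. If $\Omega=B_1$, $\Gamma=\partial\Omega$, $D=B_r$ and $f=x_1$, then $\Lambda_\sigma f$ depends on $r$ and $k$ only through $r^N(k-1)/(k+N-1)$.
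\end{oss}

\proof{ of Corollary~\textnormal{\ref{plane}}.} By Theorem~\ref{mainthmbis}, it is enough to show that $f$ illuminates every inclusion $\sigma$.

A potential $u$ with unimodal boundary datum has no critical point in $D$. We recall this classical argument, see \cite{A-M}. By unique continuation $u$ is not locally constant. Near a critical point $x\in D$, the harmonic function $u-u(x)$ would take alternating signs on at least four sectors. By the maximum principle, every component of $\{u>u(x)\}$ reaches the part of $\partial\Omega$ where $u>u(x)$. This part is a single arc, so $\{u>u(x)\}$ is connected. In the same way $\{u<u(x)\}$ is connected. Joining two positive sectors within the first set, we obtain a Jordan curve through $x$ that separates two negative sectors, which is impossible.

Suppose now that $\nabla(u^\sigma_f)^-(x_0)=0$ for some $x_0\in\partial D$. Let $\Gamma_0\subset\Gamma$ be an open arc on which the derivative of $f$ is bounded away from zero. By Lemma~\ref{onto}, with $\Gamma_0$ in place of $\Gamma$, there are Lipschitz functions $g_1$, $g_2$ with compact support in $\Gamma_0$ such that the vectors $\nabla(u^\sigma_{g_i})^-(x_0)$ are independent. For $x\in D$ near $x_0$ we can then find $t_1$, $t_2$ such that the potential generated by $f+t_1g_1+t_2g_2$ has a critical point at $x$, and $t_1,t_2\to 0$ as $x\to x_0$. For small $t_1$ and $t_2$ this datum is still unimodal, a contradiction.\cvd

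\proof{ of Corollary~\textnormal{\ref{space}}.} Almost surely $f_1$ is nonconstant. By Theorem~\ref{mainthmbis}, we only have to show that $F$ almost surely illuminates $\sigma_0$. Let $D$ be the support of $\sigma_0$ and let $\Sigma$ be the set of pairs $(x,\xi)$, with $x\in\partial D$ and $\xi$ a unit tangent vector at $x$. It is a compact Lipschitz manifold of dimension $2N-3$, so it has an $\eps$-net with at most $C\eps^{3-2N}$ points. With $u_l=u^{\sigma_0}_{f_l}$, let
$$G(x,\xi)=\big(\nabla u_l^-(x)\cdot\nu(x),\ \nabla u_l^-(x)\cdot\xi\big)_{l=1}^{N-1}\in\R^{2N-2}.$$
We must show that $G$ almost surely has no zero.

The vector $G(x,\xi)$ is Gaussian. Its covariance is continuous on $\Sigma$, and it is positive definite by Lemma~\ref{onto}, because the $\phi_n$ span a dense subspace of $X$. Hence its density is bounded, uniformly on $\Sigma$. Fix $R>0$ and $\alpha<1$ with $\alpha(2N-2)>2N-3$. If all $\|f_l\|\leq R$ and $G$ has a zero, then $|G|\leq CR\eps^\alpha$ at some point of the net. The probability of the latter event is at most $C(R)\eps^{\alpha(2N-2)-(2N-3)}$. We let $\eps\to 0$ and then $R\to\infty$.\cvd

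It remains to prove Theorems~\ref{mainthm} and \ref{mainthmbis}. The missing ingredient is estimate \eqref{smallballintro}.

\begin{prop}\label{smallball}
Let $\sigma_*$, $\tau_*\in\mathcal D_p$ have different supports. There are $c_0>0$, $\eps_0>0$ and a neighbourhood of $(\sigma_*,\tau_*)$ in $\mathcal D_p\times\mathcal D_p$ such that, for every $(\sigma,\tau)$ in it, a random voltage $g$ satisfies
$$\mathbb P\big(\|(\Lambda_\sigma-\Lambda_\tau)g\|_*\leq\eps\big)\leq\exp\big(-c_0|\log\eps|^N\big)\quad\text{for any }0<\eps<\eps_0.$$
\end{prop}

\proof{.} We write $A=\Lambda_\sigma-\Lambda_\tau$. All constants below are uniform for $(\sigma,\tau)$ close to $(\sigma_*,\tau_*)$.

\smallskip

\noindent\emph{First step}. We bound $A$ from below in terms of harmonic functions. Let $D_*$ and $E_*$ be the two supports, and let $U$ be the component of $\Omega\setminus(\overline{D_*}\cup\overline{E_*})$ adjacent to $\partial\Omega$. It cannot equal both $\Omega\setminus\overline{D_*}$ and $\Omega\setminus\overline{E_*}$, and by symmetry we may assume that it differs from the latter. Since $\Omega\setminus\overline{E_*}$ is connected, it contains a point $x_0\in\partial U$, and necessarily $x_0\in\partial D_*$.

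Let $B^0$ be a ball centred at $x_0$ whose closure lies in $\Omega\setminus\overline{E_*}$ and meets only one component of $\overline{D_*}$. Let $O$ be the union of $B^0$, of a thin collar of $\partial\Omega$ in $\Omega$, and of a thin tube around a path in $U$ that joins them. Then $O$ is open and connected, and $K_0=\Omega\setminus O$ is compact. We also fix a ball $B$ with $\overline B\subset B^0\cap D_*$.

For $(\sigma,\tau)$ close to $(\sigma_*,\tau_*)$, we have $\tau=1$ in $O$, the function $\sigma-\tau$ does not change sign in $O$, and $|\sigma-\tau|\geq c$ in $B$. According to that sign, one of the two inequalities in \eqref{monot} gives
$$|\langle Af,f\rangle|\geq c\int_B|\nabla u^\tau_f|^2-C\int_{K_0}|\nabla u^\tau_f|^2.$$
By \eqref{energy}, $\|\nabla(u^\tau_f-u^1_f)\|_{L^2(\Omega)}\leq C\|\nabla u^1_f\|_{L^2(K_0)}$. Therefore
\begin{equation}\label{lower}
|\langle Af,f\rangle|\geq c\int_B|\nabla u^1_f|^2-C\int_{K_0}|\nabla u^1_f|^2\quad\text{for any }f\in X.
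\end{equation}

\smallskip

\noindent\emph{Second step}. We construct many voltages on which $A$ is not too small. Let $L$ be a large integer. We take a basis $v_1,\ldots,v_n$ of the harmonic polynomials of degree at most $L$ that vanish at the centre of $B$. We choose them homogeneous about the centre and with gradients orthonormal in $L^2(B)$. Their number satisfies $cL^{N-1}\leq n\leq CL^{N-1}$.

The compact set $K=K_0\cup\overline B$ has connected complement $O\setminus\overline B$ in $\Omega$. Let $W\subset\Omega$ be the disjoint union of an open neighbourhood of $K_0$ and of a ball slightly larger than $B$. We redefine each $v_l$ to be zero on the first part of $W$. By homogeneity, $\|v_l\|_{H^1(W)}\leq e^{CL}$. Proposition~\ref{runge}, with $\delta=e^{-C'L}$ and $C'$ large, provides finitely supported sequences $\mathbf b_l$ such that
$$\|\nabla(u^1_{S\mathbf b_l}-v_l)\|_{L^2(K)}\leq e^{-L}/\sqrt n,\qquad|\mathbf b_l|\leq e^{C_3L}/\sqrt n.$$

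For $\mathbf a\in\R^n$, let $\mathbf b=\sum_la_l\mathbf b_l$ and $f=S\mathbf b$. Then $\|f\|\leq|\mathbf b|\leq e^{C_3L}|\mathbf a|$ and
$$\|\nabla u^1_f\|_{L^2(B)}\geq(1-e^{-L})|\mathbf a|,\qquad\|\nabla u^1_f\|_{L^2(K_0)}\leq e^{-L}|\mathbf a|.$$
By \eqref{lower}, $\|Af\|_*\|f\|\geq c|\mathbf a|^2$ for large $L$. Hence the $\mathbf b_l$ span a space $\mathcal E$ of dimension $n$, and
\begin{equation}\label{singular}
\|AS\mathbf b\|_*\geq e^{-C_4L}|\mathbf b|\quad\text{for any }\mathbf b\in\mathcal E.
\end{equation}

\smallskip

\noindent\emph{Third step}. Let $\eps$ be small and let $L$ be the integer part of $|\log\eps|/(4C_4)$. We write $g=S\omega$ and $\omega=\omega'+\omega''$, where $\omega'$ is the orthogonal projection of $\omega$ onto $\mathcal E$. This projection involves only finitely many coordinates. The vector $\omega'$ is a standard Gaussian in $\mathcal E$, independent of $\omega''$.

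For fixed $\omega''$, by \eqref{singular} the set of $\omega'$ such that $\|Ag\|_*\leq\eps$ has diameter at most $2\eps e^{C_4L}\leq\eps^{1/2}$. It lies in a cube of side $\eps^{1/2}$, so its Gaussian measure is at most $\eps^{n/2}$. Since $n\geq c|\log\eps|^{N-1}$, the proposition follows.\cvd

\proof{ of Theorems~\textnormal{\ref{mainthm}} and \textnormal{\ref{mainthmbis}}.} Let $\mathcal F$ be the set of inclusions on which injectivity is claimed. For Theorem~\ref{mainthm} we put $F=(f)$ and $\mathcal F_p=\mathcal F\cap\mathcal A_p$. For Theorem~\ref{mainthmbis} we put $\mathcal F_p=\mathcal F\cap\mathcal D_p$. In both cases $\mathcal F$ is the increasing union of the $\mathcal F_p$.

The pairs of distinct elements of $\mathcal F_p$ form a separable metric space, so every open cover of this space has a countable subcover. It is therefore enough to prove the following. Any two distinct $\sigma_*$, $\tau_*\in\mathcal F_p$ have neighbourhoods $\mathcal U$, $\mathcal V$ in $\mathcal F_p$ such that, for every $R>0$, the set
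$$\mathcal B=\{g:\ \|g\|\leq R\text{ and }\Lambda_\sigma g=\Lambda_\tau g\text{ for some }(\sigma,\tau)\in\mathcal U\times\mathcal V\}$$
has outer probability zero.

By Lemma~\ref{nonzero}, $\sigma_*$ and $\tau_*$ have different supports. Let $c_0$ be given by Proposition~\ref{smallball}, and let $\eta=2^{-N-2}c_0$. We take $\mathcal U$ and $\mathcal V$ so small that Proposition~\ref{smallball} holds on $\mathcal U\times\mathcal V$, and that \eqref{lipschitz} and Theorem~\ref{entropy}, with this $\eta$, hold on each of them.

For small $\eps$, the set $\mathcal U\times\mathcal V$ is then divided into at most $\exp(2\eta|\log\eps|^N)$ products of sets of diameter at most $\eps$. We choose a pair $(\sigma_l,\tau_l)$ in each of them. If $g\in\mathcal B$, then by \eqref{lipschitz} there is $l$ such that
$$\|(\Lambda_{\sigma_l}-\Lambda_{\tau_l})g\|_*\leq CR\eps\leq\eps^{1/2}.$$
By Proposition~\ref{smallball}, the outer probability of $\mathcal B$ is at most
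$$\exp\big(2\eta|\log\eps|^N\big)\exp\big(-2^{-N}c_0|\log\eps|^N\big)=\exp\big(-2\eta|\log\eps|^N\big).$$
Letting $\eps\to 0$ proves both theorems.\cvd

\end{document}
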